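\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Soc}{\mathrm{Soc}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\POmega}{\mathrm{P\Omega}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\Sy}{\mathrm{S}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
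\newcommand{\cA}{\mathcal{A}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title[The sharp bound for symplectic groups]{The sharp bound on $s$ for vertex-primitive $s$-arc-transitive digraphs of symplectic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group acts $s$-arc-transitively on a digraph if it is transitive on the directed walks of length $s$. Giudici and Xia conjectured that $s\leq2$ for vertex-primitive actions on finite digraphs other than directed cycles, and Chen, Giudici and Praeger proved this for almost simple groups with socle $\PSp_{2n}(q)'$, where $n\geq2$. Their work leaves open whether a symplectic group can attain $s=2$, as infinitely many linear groups do. We show that none can. Thus $s\leq1$ for all $n\geq2$ and all $q$, and this bound is best possible.
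\end{abstract}
\maketitle

\section{Introduction}

Praeger \cite{P89} showed in 1989 that finite digraphs of any valency can be $s$-arc-transitive for arbitrarily large $s$. Her examples are vertex-imprimitive. Apart from directed cycles, no vertex-primitive $2$-arc-transitive digraph was known until 2017, when Giudici, Li and Xia \cite{GLX17} found a family admitting the groups $\PSL_3(p^2)$. Giudici and Xia \cite{GX} then reduced the problem of bounding $s$ for vertex-primitive digraphs to almost simple groups, the conjectured bound being $s\leq2$.

This bound has been obtained for linear groups \cite{GLX19}, for alternating and symmetric groups \cite{PWY,CCGLPX}, for exceptional groups of Lie type \cite{CGPSz,YC,CY}, and for Cayley digraphs \cite{LSWX}. For Suzuki groups and small Ree groups it is even true that $s\leq1$, see \cite{CGPSz}. The work closest to ours is that of Chen, Giudici and Praeger \cite{CGP}, who proved that $s\leq2$ for symplectic groups. Here we determine the exact bound for these groups.

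\begin{theorem}\label{main}
Let $G$ be an almost simple group with socle $\PSp_{2n}(q)'$, where $n\geq2$. If $\Gamma$ is a $G$-vertex-primitive $(G,s)$-arc-transitive digraph, then $s\leq1$.
\end{theorem}

The value $s=1$ is attained for every $n\geq2$, and for every $q$ once $n\geq5$, see Remark~\ref{sharp}. So the symplectic groups behave differently from the linear groups, for which the exact bound is $2$.

\step{Outline of the proof.}
A vertex stabiliser is maximal in $G$. By Aschbacher's theorem \cite{Asch} it lies in one of the classes $\cC_1,\dots,\cC_9$, or in one of three further classes $\cA_1,\cA_2,\cA_3$ that occur for $\Sp_4(2^f)$. In \cite{CGP} the value $s=2$ is excluded for parabolic subgroups, for $\cC_2$-subgroups of linear type, for most $\cC_3$-subgroups, and for the classes $\cC_6$, $\cC_8$ and $\cA_1$. In the other cases $3$-arc-transitivity is used, either to pass to the socle of $G$ or to make the cube of the valency divide the order of the stabiliser. Neither step is available when $s=2$.

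A $2$-arc-transitive action factorises the vertex stabiliser as a product of two arc stabilisers. We use throughout that these are conjugate by an isometry, so that corresponding normal subgroups act in the same way on the natural module. This eliminates the geometric classes. In class $\cC_9$ the socle of the stabiliser is $\A_6$, $\M_{12}$, $\Sp_4(2^a)$ or $\POmega_8^+(t)$, and all irreducible symplectic representations of these groups and their covers have to be considered. In odd characteristic we use Frobenius--Schur indicators. In characteristic $2$ we show that a module with no invariant quadratic form is either a natural module or is fixed by enough outer automorphisms to fuse the two factors.

The results that we quote depend on the classification of finite simple groups. Small cases are removed by a computer-assisted theorem of Yin, Feng and Xia \cite{YFX}, and no further computation is needed.

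\medskip
We end with the basic definitions. A \emph{digraph} $\Gamma$ is a finite set of vertices with a nonempty, irreflexive, antisymmetric relation $\to$. An \emph{$s$-arc} is a sequence $v_0\to v_1\to\dots\to v_s$. For $G\leq\Aut(\Gamma)$, we call $\Gamma$ \emph{$(G,s)$-arc-transitive} if $G$ has one orbit on $s$-arcs, and \emph{$G$-vertex-primitive} if $G$ is primitive on vertices. When $G$ is vertex-transitive, transitivity on $(s+1)$-arcs implies transitivity on $s$-arcs.

\section{Preliminaries}

\subsection{Notation}
For a finite group $K$, we write $\Pi(K)$ for the set of primes dividing $|K|$, and $K^{(\infty)}$ for the last term of its derived series. The $r$-part of an integer $a$ is $a_r$. A factorisation of an almost simple group is \emph{core-free} if neither factor contains the socle. For a perfect subgroup $N$ of $\PSp(V)$, we write $\widehat N$ for the derived subgroup of its preimage in $\Sp(V)$. An element of odd order in $\PSp(V)$ is identified with its unique preimage of odd order. Facts about individual small groups and their characters are taken from \cite{Atlas,ModAtlas}.

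\subsection{Number theoretic results}
Let $p$ be prime and $d\geq2$. By Zsigmondy's theorem there is a prime $r$ modulo which $p$ has order $d$, unless $p^d=2^6$, or $d=2$ and $p+1$ is a power of $2$. Such a \emph{primitive prime divisor} of $p^d-1$ satisfies $r\equiv1\pmod d$. We also use Legendre's bound $(k!)_r<r^{k/(r-1)}$.

\begin{lemma}\label{primes}
Let $T=\PSp_{2m}(q)'$, where $q=p^f$, $m\geq1$ and $(m,q)\neq(1,2),(1,3)$.
\begin{enumerate}
\item[(a)] $|T|_r\geq rf_r$ for each $r\in\Pi(T)$. If $q$ is odd or $(m,q)=(2,2)$, then $|T|_2\geq4f_2$.
\item[(b)] Some $r_0\in\Pi(T)$ is coprime to $2pf$ and has cyclic Sylow subgroups in $T$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $|T|_p\geq p^f\geq pf$. Suppose that an odd prime $r$ divides $q^{2i}-1$ with $i\leq m$, and write $q=q_0^{f_r}$. Then $r$ divides $q_0^{2i}-1$, so $(q^{2i}-1)_r\geq rf_r$. For odd $q$ we have $|T|_2\geq(q^2-1)_2/2\geq4f_2$, while $|\Sp_4(2)'|_2=8$. This gives (a).

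For (b), take a primitive prime divisor of $p^{2mf}-1$ if there is one. Otherwise take $r_0=7$ if $(m,q)=(1,8)$ or $(3,2)$, and an odd prime divisor of $p-1$ if $m=1$ and $q=p$ is a Mersenne prime.
\end{proof}

\subsection{Graph theoretic results}

\begin{hypothesis}\label{hyp0}
The group $G$ is almost simple with socle $L$, and $\Gamma$ is a $G$-vertex-primitive $(G,2)$-arc-transitive digraph with a $2$-arc $u\to v\to w$. Put
\[H=G_v,\qquad A=G_{uv},\qquad B=G_{vw}.\]
By \cite[Lemma 2.2 and Corollary 2.11]{GX}, $H=AB$ and $L$ is arc-transitive. Fix $g\in L$ with $(u,v)^g=(v,w)$, so that $A^g=B$ and $g\notin H$.
\end{hypothesis}

Reversing all arcs interchanges $A$ and $B$ and replaces $g$ by $g^{-1}$, so the two factors play symmetric roles. Since $H$ is maximal and core-free, it is the normaliser in $G$ of each of its nontrivial normal subgroups.

\begin{lemma}\label{basic}
Assume Hypothesis~\ref{hyp0}.
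\begin{enumerate}
\item[(a)] Let $x$ and $y$ be points of $H$-sets, fixed by $A$ and $B$ respectively. Then $H$ is transitive on $x^H\times y^H$. In particular, if $y\in x^H$, then $H$ fixes $x$.
\item[(b)] If $1\neq N\trianglelefteq A$, then $N^g$ is not conjugate to $N$ in $H$.
\item[(c)] Let $K_0\leq K$ be normal subgroups of $H$, and put $c=|H|/|K:K_0|$ and $D=(A\cap K)K_0/K_0$. Then $|K:K_0|$ divides $c|D|^2$. In particular, $\Pi(A)=\Pi(H)$.
\item[(d)] If a Sylow $r$-subgroup of $A$ is conjugate in $H$ to a subgroup of $B$, then it is a Sylow $r$-subgroup of $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $H=AB$, the group $B$ is transitive on $x^H$, and (a) follows. In (b) we have $N^g\trianglelefteq B$. If $N^g$ were conjugate to $N$ in $H$, then (a) would give $N^g=N\trianglelefteq H$, and so $g\in H$. For (c), note that $|A|$ divides $c|D|$ and $|H|$ divides $|A|^2$. In (d) we have $|A\cap B^h|_r=|A|_r$ for some $h\in H$, and $H=AB^h$ gives $|H|_r=|A|_r$.
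\end{proof}

\begin{theorem}[{\cite[Theorem 1.1]{YFX}}]\label{small}
A vertex-primitive $2$-arc-transitive digraph of valency at least $2$ has at least $30758154560$ vertices. In particular, $|G:H|>3\cdot10^{10}$ under Hypothesis~\ref{hyp0}.
\end{theorem}

\subsection{Representation theoretic results}
In this subsection modules are over an algebraically closed field $\Bbbk$. A module is \emph{symplectic} if it has an invariant non-degenerate alternating form. We use the following theorem of Thompson and Willems, see \cite{Th}: in odd characteristic, an irreducible symplectic module of a finite group is a constituent of the reduction of an ordinary irreducible character with Frobenius--Schur indicator $-1$.

\begin{lemma}\label{oddchar}
Let $K$ be quasisimple with $|Z(K)|\leq2$. Suppose that $K/Z(K)$ is $\Sp_4(t)$ with $t\geq4$ even, or $\POmega_8^+(t)$. Then $K$ has no irreducible symplectic module in odd characteristic.
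\end{lemma}
\begin{proof}
It suffices to show that no ordinary irreducible character has indicator $-1$. If $t\geq4$ is even, then $Z(K)=1$, and all indicators are $+1$ by Vinroot \cite{V1,V2}. Otherwise $K$ is isomorphic to a quotient of $\Omega_8^+(t)$ with $t$ odd, or of $W(E_8)'$. These groups have index $2$ in $\SO_8^+(t)$ and $W(E_8)$ respectively. All complex representations of the latter two groups are realisable over $\mathbb R$; for $\SO_8^+(t)$ this is \cite[Theorem 2]{Gow}. An irreducible character of the subgroup of index $2$ therefore occurs exactly once in some real representation, so its indicator is not $-1$.
\end{proof}

The division into two cases in the next proof follows the study of first cohomology by Guralnick and Tiep \cite{GT}. We need uniqueness of the module in each case.

\begin{lemma}\label{H1}
Let $T=\POmega_8^+(t)$ with $t$ odd, and let $\Bbbk$ have characteristic $2$. Every irreducible $\Bbbk T$-module $X$ with $H^1(T,X)\neq0$ is $\Aut(T)$-invariant.
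\end{lemma}
\begin{proof}
Let $P$ be a Borel subgroup of $T$, with unipotent radical $U$. Automorphisms permute the Borel subgroups. It therefore suffices to show that there is at most one such $X$ with $C_X(P)\neq0$, and at most one with $C_X(P)=0$. Note that $X$ is nontrivial because $T$ is perfect.

\step{Case 1: $C_X(P)\neq0$.}
The irreducible modules with nonzero $P$-fixed vectors correspond bijectively to the irreducible modules of the Hecke algebra $\End_{\Bbbk T}(\Bbbk[T/P])$, see \cite{GHM}. Since $t=1$ in $\Bbbk$, this is the group algebra of $W(D_4)$. The quotient of $W(D_4)$ by its largest normal $2$-subgroup is $\Sy_3$, so there are exactly two such modules. One of them is trivial, and thus $X$ is unique.

\step{Case 2: $C_X(P)=0$.}
A nonzero cohomology class gives an affine action of $T$ on $X$ with no fixed point. The group $P$ has a normal $2$-complement $O$, and $C_X(O)=0$. Hence $O$, and with it $P$, has a unique fixed point in the affine action. We obtain a nonconstant $T$-equivariant map $z$ from the set $\Delta$ of chambers of the building of $T$ to the affine space.

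The rule $\sum a_cc\mapsto\sum a_cz(c)$ defines a nonzero homomorphism from the sum-zero submodule of $\Bbbk\Delta$ to $X$. The sum of the $t+1$ chambers in a panel lies in this submodule. It is fixed by a Borel subgroup, so it maps to $0$. Thus $X$ is a composition factor of $Y=\Bbbk\Delta/J$, where $J$ is spanned by the panel sums.

Let $c_0$ be the chamber fixed by $P$. A chamber not opposite $c_0$ lies in a panel whose other chambers are all further from $c_0$. By downward induction on distance, $Y$ is spanned by the chambers opposite $c_0$, and $U$ permutes these regularly. Since $|U|$ is odd, each linear character of $U$ occurs at most once in $Y$.

We claim that $z$ is nonconstant on every panel. Suppose that it is constant on one, and hence every, panel of type $i$, and let $j$ be adjacent to $i$ in the diagram. A residue of type $\{i,j\}$ is a projective plane of order $t$. After a choice of origin, $z$ becomes a function on its points which sums to zero on each line. Adding over the $t+1$ lines through a point $x$ gives $\sum_{y\neq x}z(y)=0$. So $z(x)=\sum_yz(y)$ does not depend on $x$, and $z$ is constant on panels of type $j$. As the diagram and the building are connected, $z$ is constant. This contradiction proves the claim.

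Fix a panel containing $c_0$, with stabiliser $P_1$, and let $U_1$ be the unipotent radical of $P_1$. Since $P_1$ is $2$-transitive on the panel, $z$ is injective there. On the span of the vectors $z(c)-z(c_0)$, with $c$ in the panel, $U_1$ acts trivially and $U$ does not. The nontrivial characters of $U/U_1$ are all conjugate under $P$, as one sees by using the coroot of an adjacent node. Hence they all occur in $X$. Only one composition factor of $Y$ can have this property, so $X$ is unique.
\end{proof}

In characteristic $2$, a nontrivial self-dual irreducible module $X$ has an invariant non-degenerate alternating form $\beta$, unique up to scalars. We call $X$ \emph{quadratic} if some invariant quadratic form polarises to $\beta$. This amounts to the solubility of a linear system, so it is unaffected by field extension. We recall two standard facts, see \cite{SW}. First, a tensor product of two symplectic modules is quadratic. Second, if $X$ is not quadratic then its first cohomology is nonzero, because the quadratic forms polarising to $\beta$ form an affine space over a Frobenius twist of $X$. The weight argument below is a case of a criterion that goes back to Gow and Willems \cite{GW}.

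\begin{lemma}\label{char2}
Let $X$ be a nontrivial self-dual irreducible module for $T$ in characteristic $2$, and suppose that $X$ is not quadratic.
\begin{enumerate}
\item[(a)] If $T=\Sp_4(t)'$ with $t$ even, then $X$ is the natural module twisted by an automorphism.
\item[(b)] If $T=\M_{12}$, or $T=\POmega_8^+(t)$ with $t$ odd, then $X$ is $\Aut(T)$-invariant.
\item[(c)] If $T=\Omega_8^+(t)$ with $t$ even, then $X$ is invariant under triality.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For $t=2$ the other nontrivial irreducible modules have dimension $8$. They are projective and so have no first cohomology. For $t\geq4$, Steinberg's theorem expresses $X$ as a tensor product of twists of the natural module, and there can be only one factor.

(b) The nontrivial self-dual irreducible modules of $\M_{12}$ have dimensions $10$, $44$ and $144$, with one of each. For $\POmega_8^+(t)$ apply Lemma~\ref{H1}.

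(c) All irreducible modules of $T$ are self-dual, so again there is only one factor in Steinberg's theorem. After a Frobenius twist, $X$ is a module for the simply connected algebraic group of type $D_4$, with highest weight $\sum a_i\omega_i$ and $a_i\in\{0,1\}$. Here $\omega_2$ belongs to the central node. If $a_1=a_3=a_4$, we are done.

Otherwise no weight of $X$ lies in the root lattice. The weight spaces are then totally isotropic, so there is a quadratic form $Q$ which polarises to $\beta$ and vanishes on each of them. It is fixed by the maximal torus. For a root $\alpha$ we have
\[Q^{x_\alpha(a)}-Q=\sum_{i>0}a^iQ_i,\]
where $Q_i$ has weight $i\alpha$ and is the square of a linear form. If $Q_i\neq0$, then $i\alpha=2\mu$ for a weight $\mu$ of $X^*\cong X$. Some coroot takes the value $-1$ on $\alpha$, so $i$ is even and $\mu$ is in the root lattice, which is impossible. Hence $Q$ is fixed by every root subgroup, and $X$ is quadratic, a contradiction.
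\end{proof}

\section{Group factorisations}

\subsection{Factorisations of almost simple groups}
The first lemma is taken from \cite[Lemmas 2.6 and 2.7]{YFX}, which build on \cite{BP,LWX,LX}. The conjugacy statements can be read from \cite{Atlas} and \cite[Tables 8.14 and 8.50]{BHR}.

\begin{lemma}\label{same}
Let $K=XY$ be a core-free factorisation of an almost simple group with socle $T$. Suppose that $X$ and $Y$ have the same insoluble composition factors, counted with multiplicity. Then one of the following holds.
\begin{enumerate}
\item[(i)] $X$ and $Y$ are soluble, and $T$ is one of $\PSL_2(t)$, $\PSL_3(3)$, $\PSL_3(4)$, $\PSL_3(8)$, $\PSU_3(8)$, $\PSp_4(3)$, $\M_{11}$.
\item[(ii)] $X^{(\infty)}\cong Y^{(\infty)}\cong S$, where $(T,S)$ is one of
\[(\A_6,\A_5),\quad(\M_{12},\M_{11}),\quad(\Sp_4(t),\Sp_2(t^2))\ \ (t\geq4\text{ even}),\quad(\POmega_8^+(t),\Omega_7(t)).\]
\end{enumerate}
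In case {\rm(ii)}, $X^{(\infty)}$ and $Y^{(\infty)}$ are conjugate in $\Aut(T)$ but not in $T$. For $T=\Sp_4(t)'$ with $t\geq2$ even, they are the natural subgroups $\Sp_2(t^2)$ and $\Omega_4^-(t)$ in some order. For $T=\Omega_8^+(t)$ with $t$ even, they lie in two of three classes that are permuted cyclically by triality.
\end{lemma}

\begin{remark}\label{fifteen}
An almost simple group with socle $\A_5$, $\A_6$ or $\PSp_4(3)$ has no soluble subgroup of order divisible by $15$. This is seen from the lists of maximal subgroups.
\end{remark}

\begin{lemma}\label{quasi}
Assume Hypothesis~\ref{hyp0}, and suppose that $H^{(\infty)}$ is quasisimple. Then Lemma~\ref{same} applies to the images of $A$ and $B$ in the quotient of $H$ by its soluble radical.
\end{lemma}
\begin{proof}
The quotient is almost simple, and $A\cong B$. If the image of $A$, say, contained the socle, then $A^{(\infty)}=H^{(\infty)}=B^{(\infty)}$, contrary to Lemma~\ref{basic}(b).
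\end{proof}

\begin{lemma}\label{spfac}
Let $K=XY$ be a core-free factorisation of an almost simple group with socle $T=\PSp_{2k}(q)$, where $q$ is odd and $k\geq2$. Up to interchanging the factors, $Y\cap T$ lies in a proper parabolic subgroup and $q$ divides $|T:X\cap T|$. If $k\geq3$, then moreover $X$ is transitive on the $1$-spaces of the natural module.
\end{lemma}
\begin{proof}
Put $K^*=XT\cap YT$. By \cite{LPS96}, $K^*=(X\cap K^*)(Y\cap K^*)$, and these factors lie in core-free maximal subgroups of $K^*$. By \cite[Theorem A]{LPS90}, the two maximal subgroups meet $T$ in one of the following pairs, where $P_i$ is the stabiliser of a totally isotropic $i$-space:
\begin{itemize}
\item $\PSp_{2a}(q^b).b$ and $P_1$, with $k=ab$ and $b$ prime;
\item $2^4.\A_5$ and either $P_1$ or $P_2$, with $(k,q)=(2,3)$;
\item $\PSL_2(13)$ and $P_1$, with $(k,q)=(3,3)$.
\end{itemize}
The assertions hold in each case.
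\end{proof}

\subsection{Large subgroups of symplectic groups}
The next lemma is the symplectic case of \cite[Corollary 5 and Table 10.7]{LPS00}, allowing for the isomorphisms $\PSp_2(9)\cong\Sp_4(2)'\cong\A_6$ and $\PSp_4(3)\cong\PSU_4(2)$. We append some standard properties of the listed subgroups, see \cite{BHR}.

\begin{lemma}\label{full}
Let $T=\PSp_{2m}(q)'$ with $(m,q)\neq(1,2),(1,3)$, and let $Y<T$ satisfy $\Pi(Y)=\Pi(T)$. Then one of the following holds, where $S=\Soc(Y)$:
\begin{enumerate}
\item[(i)] $(m,q)=(1,9)$ and $S\cong\A_5$;
\item[(ii)] $m=2$ and $S\cong\PSL_2(q^2)$;
\item[(iii)] $m\geq4$, both $m$ and $q$ are even, and $S\cong\Omega_{2m}^-(q)$;
\item[(iv)] $(m,q)=(3,2)$ and $S\cong\A_7$ or $\A_8$;
\item[(v)] $m=2$, $q\in\{3,7\}$ and $|Y|_q=q$.
\end{enumerate}
In {\rm(i)--(iv)}, $|Y:S|\leq2$ and $\widehat S$ is irreducible on the natural module. In {\rm(i)} it is absolutely irreducible. For odd $q$, the subgroups $S$ in {\rm(ii)} form one conjugacy class of $T$.
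\end{lemma}

Dickson's list of the subgroups of $\PSL_2(t)$ gives the following.

\begin{lemma}\label{dickson}
Let $t$ be a power of $p$ and $Y<\PSL_2(t)$. Suppose that $Y$ is soluble with $|Y|_p>3$, or that $t$ is odd and $|Y|_p^2>t$. Then $Y$ fixes exactly one point of the projective line.
\end{lemma}

\section{$2$-arc-transitivity of symplectic groups}

\begin{hypothesis}\label{hyp}
Hypothesis~\ref{hyp0} holds with $L=\PSp_{2n}(q)'$, where $n\geq2$ and $q=p^f$ with $p$ prime. The natural module is $V$, and $g$ also denotes a preimage of $g$ in $\Sp(V)$.
\end{hypothesis}

This hypothesis is assumed in all statements of this section. Theorem~\ref{small} gives
\begin{equation}\label{qbig}
q\geq13\ \text{ if }n=2,\qquad q\geq4\ \text{ if }n=3.
\end{equation}
We take the structure of the maximal subgroups from \cite[Table 3.5.C and Chapter 4]{KL} and \cite{BHR}. Usually $G\leq\mathrm{P\Gamma Sp}(V)$, so that $|G:L|$ divides $(2,q-1)f$. If not, then $n=p=2$, and $H$ is a subfield subgroup, the normaliser of a Suzuki group, or a member of $\cA_1\cup\cA_2\cup\cA_3$, see \cite[Section 14]{Asch}. We include the first two possibilities in $\cC_5$ and $\cC_9$ respectively.

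\subsection{$\cC_1$-subgroups}
The following argument is modelled on the treatment of reducible subgroups of linear groups in \cite{GLX19}.

\begin{proposition}\label{c1}
$H$ is not a $\cC_1$-subgroup.
\end{proposition}
\begin{proof}
By Witt's theorem, the $L$-orbit of a pair $(X,Y)$ of totally isotropic subspaces of given equal dimension is determined by $\dim(X\cap Y)$ and the rank of the pairing between $X$ and $Y$. So all orbitals on such subspaces are self-paired, and $H$ is not parabolic.

We may thus identify $v$ and $u$ with distinct non-degenerate subspaces $U$ and $U'$ of dimension less than $n$. Put $W=U^\perp$. Then $(U+U')\cap W$ is a nonzero proper $A$-invariant subspace of $W$. Passing to its perpendicular space in $W$ if necessary, we find an $A$-invariant subspace $X\leq W$ with $0<\dim X\leq\frac12\dim W$. Likewise $B$ fixes such a subspace $Y$.

By Lemma~\ref{basic}(a), the integer $|X\cap Y^h|-1$ is the same for all $h\in\Sp(W)$. As $\Sp(W)$ is transitive on nonzero vectors, its average is $(|X|-1)(|Y|-1)/(|W|-1)$. This lies strictly between $0$ and $1$, a contradiction.
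\end{proof}

\subsection{$\cC_2$-subgroups of wreath type and $\cC_7$-subgroups}
Here $H$ is the stabiliser of a decomposition
\[V=W_1\perp\dots\perp W_k\qquad\text{or}\qquad V=W_1\otimes\dots\otimes W_k,\]
where $k\geq2$ and each $W_i$ is symplectic of dimension $2m$. In the first case $H\cap L=(\Sp_{2m}(q)\wr\Sy_k)/\{\pm1\}$, and maximality requires $(m,q)\neq(1,2)$. In the second case $H\cap L=\PSp_{2m}(q)^k.2^{k-1}.\Sy_k$, where $qk$ is odd and $(m,q)\neq(1,3)$.

Let $\pi\colon H\to\Sy_k$ give the action on the $W_i$. If $I$ and $J$ are nonempty proper subsets of $\{1,\dots,k\}$, then $|I\cap J^h|$ is not constant for $h\in\Sy_k$. By Lemma~\ref{basic}(a) we may therefore assume that $\pi(A)$ is transitive. The first claim below adapts the method of \cite{GLX19,CGP} so as to allow for outer automorphisms.

\begin{lemma}\label{wreath}
If $H$ is as above, then $(m,q)=(1,3)$.
\end{lemma}
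\begin{proof}
Suppose not, so that $T=\PSp_{2m}(q)'$ is simple. Let $M$ be the image of $\prod_i\Sp(W_i)'$ in $L$, and put $Z=Z(M)$. Then $M/Z=T_1\times\dots\times T_k$ with $T_i\cong T$. The integer $c=|H|/|T|^k$ divides $2^kk!f$, and it divides $k!f$ if $q$ is even and $(m,q)\neq(2,2)$. For $D=(A\cap M)Z/Z$, Lemma~\ref{basic}(c) gives
\begin{equation}\label{count}
|T|_r^k\leq c_r|D|_r^2\qquad\text{for all primes }r.
\end{equation}

\step{Claim 1: $D^{(\infty)}\cong S^\ell$ with $\ell\in\{k,k/2\}$, where $S=T$ or $S$ is as in Lemma~\ref{full}{\rm(i)--(iv)}.}

The projections of $D$ to the $T_i$ are conjugate under $A$. Let $Y$ be one of them. Lemma~\ref{primes}(a) shows that $|T|_r^k>c_r$ for each $r\in\Pi(T)$, so $\Pi(Y)=\Pi(T)$ by \eqref{count}. Case (v) of Lemma~\ref{full} contradicts \eqref{count} for $r=q$. Hence $S=\Soc(Y)$ is as claimed, with $|Y:S|\leq2$ and $\Pi(S)=\Pi(T)$.

By Scott's lemma \cite[Theorem 4.16]{PS}, $D^{(\infty)}$ is a product of $\ell$ diagonal copies of $S$, whose supports form an $A$-invariant partition of $\{1,\dots,k\}$. Thus $\ell$ divides $k$, and $|D:D^{(\infty)}|$ is a power of $2$. Choose $r\in\Pi(T)$ with $r\geq5$. By \eqref{count},
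\[|T|_r^{k-2\ell}\leq(k!)_rf_r<r^{k/4}f_r.\]
Since $|T|_r\geq rf_r$, this excludes $\ell\leq k/3$, and Claim 1 follows.

\medskip
The group $E=(A\cap M)^{(\infty)}$ is now a central product of quasisimple groups $E_1,\dots,E_\ell$, permuted transitively by $A$. Accordingly $B$ permutes the $E_j^g$ transitively.

\step{Claim 2: $E^g\leq M$, and the sets $\Sigma_j=\{i\mid E_j^g\text{ projects nontrivially to }T_i\}$ are disjoint and of equal size.}

If $\pi(E^g)\neq1$, then $\pi$ is nontrivial on each $E_j^g$, so $|S|^\ell$ divides $k!$. This is impossible, since $(k!)_r<r^{k/4}<r^\ell$. So $E^g\leq(\ker\pi)^{(\infty)}=M$. Let $r_0$ be as in Lemma~\ref{primes}(b). As $r_0$ divides $|S|$, the group $T$ has no section $S\times S$, so the $\Sigma_j$ are disjoint. They are permuted transitively by $B$, which proves Claim 2.

\step{Case 1: $\ell=k$.}
Each $E_j$ and each $E_j^g$ lies in the image of a single factor $\Sp(W_i)$. In the $\cC_2$ case, the irreducibility in Lemma~\ref{full} shows that both $[V,\widehat E_j]$ and $[V,\widehat E_j]^g$ run through the $W_i$. Hence $g\in H$, a contradiction.

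Consider the $\cC_7$ case, where $q$ is odd. If $S=T$ or $(m,q)=(1,9)$, then by absolute irreducibility each $\widehat E_j$ and each $\widehat E_j^{\,g}$ spans one of the subalgebras $\End(W_i)$ of $\End(V)$. So $g$ permutes these subalgebras and normalises $M$, and again $g\in H$. Otherwise Lemma~\ref{full}(ii) holds, and $E^g$ is conjugate to $E$ in $M$. This contradicts Lemma~\ref{basic}(b).

\step{Case 2: $\ell=k/2$ and $k\geq4$.}
The group $A$ preserves a partition of $\{1,\dots,k\}$ into pairs. If $|\Sigma_j|=2$, then $B$ preserves such a partition too, contrary to Lemma~\ref{basic}(a). If $|\Sigma_j|=1$, then $B$ fixes a subset of size $k/2$. Some subsets of this size contain one of the pairs and others do not, so Lemma~\ref{basic}(a) is again contradicted.

\step{Case 3: $\ell=1$ and $k=2$.}
Here $V=W_1\perp W_2$, and $\widehat E$ is irreducible on both summands. Since $E^g\leq M$, the group $\widehat E$ also fixes both summands of the decomposition corresponding to $u$. As $u\neq v$, the $\widehat E$-modules $W_1$ and $W_2$ are isomorphic. So $V$ is homogeneous for $\widehat E$, and hence for $\widehat E^g$.

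The prime $r_0$ does not divide $2f$, so a Sylow $r_0$-subgroup of $A$ lies in $E$ and is cyclic, say $\langle x\rangle$. The restrictions of $x$ and $x^g$ to $W_1$ and $W_2$ are four semisimple isometries with the same characteristic polynomial. Thus $x$ and $x^g$ are conjugate under $\Sp(W_1)\times\Sp(W_2)$. By Lemma~\ref{basic}(d), $\langle x\rangle$ is a Sylow subgroup of $H$. But the Sylow $r_0$-subgroups of $M$ are not cyclic.
\end{proof}

\begin{proposition}\label{c2}
$H$ is neither a $\cC_2$-subgroup of type $\Sp_{2m}(q)\wr\Sy_k$ nor a $\cC_7$-subgroup.
\end{proposition}
\begin{proof}
By Lemma~\ref{wreath} we need only treat $H\cap L=(\SL_2(3)\wr\Sy_k)/\{\pm1\}$, and then $|H|$ divides $24^kk!$. If $k\leq4$, then $|G:H|<2\cdot10^{10}$. So $k\geq5$ by Theorem~\ref{small}.

The kernel of $\pi$ is a $\{2,3\}$-group. Hence $\pi(A)$ and $\pi(B)$ have the same insoluble composition factors, both have order divisible by $5$, and one has order divisible by $15$. By Lemma~\ref{same} and Remark~\ref{fifteen}, either both contain $\A_k$, or $k=6$ and both have socle isomorphic to $\A_5$. In either case $\pi(A^{(\infty)})$ is $2$-transitive and generated by $5$-cycles, and $\pi(B)$ has no nontrivial normal $2$-subgroup.

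Let $M$ be the image of $\SL_2(3)^k$ in $L$, and let $Q$ be its normal Sylow $2$-subgroup. The group $A^{(\infty)}$ acts on $M/Q=\F_3^k$ by permuting coordinates, and it preserves $C=(A\cap M)Q/Q$. Lemma~\ref{basic}(c) gives $|C|^2\geq3^k/(k!)_3>9$. So $C$ contains a nonconstant vector, which is moved by some $5$-cycle $\sigma\in\pi(A^{(\infty)})$. As $3$ has order $4$ modulo $5$, the $\langle\sigma\rangle$-module $[\F_3^k,\sigma]$ is irreducible, and so it lies in $C$. By $2$-transitivity, $C$ contains every vector with coordinate sum zero.

The $k$ natural summands of $Q/\Phi(Q)=(\C_2^2)^k$ are therefore irreducible $C$-modules with distinct kernels. They are permuted transitively by $A$, so $A$ is irreducible on $Q/\Phi(Q)$. Since $2^k(k!)_2<4^k$, Lemma~\ref{basic}(c) shows that $A\cap Q\nleq\Phi(Q)$. Hence $Q\leq A$. Now $Q^g$ is a normal $2$-subgroup of $B$, so it lies in $L\cap\ker\pi=M$. Thus $Q^g=Q$, contrary to Lemma~\ref{basic}(b).
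\end{proof}

\subsection{The remaining $\cC_2$-subgroups, and $\cC_3$- and $\cC_5$-subgroups}
Several of these cases are already settled in \cite{CGP}, but it is convenient to treat them together.

\begin{proposition}\label{c3}
$H$ is not of type $\GL_n(q).2$ or $\GU_n(q).2$ with $q$ odd, of type $\Sp_{2a}(q^b).b$ with $n=ab$ and $b$ prime, or of type $\Sp_{2n}(q^{1/b})$ with $b$ prime.
\end{proposition}
\begin{proof}
Suppose otherwise. By \eqref{qbig}, $H^{(\infty)}$ is quasisimple. Let $T$ be its simple quotient, put $c=|H|/|T|$, and let $Y_A$ and $Y_B$ be the images in $T$ of $A\cap H^{(\infty)}$ and $B\cap H^{(\infty)}$. By Lemma~\ref{basic}(c), $|T|$ divides both $c|Y_A|^2$ and $c|Y_B|^2$. Lemma~\ref{quasi} and \eqref{qbig} leave three cases.

\step{Case 1: $T=\PSL_2(t)$, where $n=2$ and $t=q$, or $n$ is prime and $t=q^n$.}
If $t\leq27$, then $n=2$ and $|G:H|\leq q^3(q^4-1)<3\cdot10^{10}$. So $t>27$, and $Y_A$ and $Y_B$ are soluble. Write $t=p^d$. Then $c_p\leq d_p$ and $t>9d_p$, so $|Y_A|_p$ and $|Y_B|_p$ both exceed $3$. By Lemma~\ref{dickson}, each of $A$ and $B$ fixes a point of the projective line over $\F_t$. This contradicts Lemma~\ref{basic}(a).

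\step{Case 2: $T=\PSp_4(p)'$ with $p\leq3$ and $q=p^b$, and $A$ and $B$ are soluble.}
Here $c$ divides $4b$ and $9$ divides $|T|$, so $3$ divides both $|Y_A|$ and $|Y_B|$. Since $5$ divides $|T|$ but not $|\mathrm{Out}(T)|$, it divides one of these orders. This contradicts Remark~\ref{fifteen}.

\step{Case 3: $T=\Sp_4(t)'$ with $p=2$, and $\{A^{(\infty)},B^{(\infty)}\}=\{\Sp_2(t^2),\Omega_4^-(t)\}$.}
Over the algebraic closure, $V$ is a sum of Galois twists of the natural $T$-module. Its composition factors have dimension $2$ for $\Sp_2(t^2)$ and dimension $4$ for $\Omega_4^-(t)$. So $g$ cannot conjugate one of these groups to the other.
\end{proof}

\subsection{$\cC_4$-subgroups}
Throughout this subsection we suppose that $H$ is the stabiliser of a decomposition $V=U\otimes W$. Here $q$ is odd, $U$ is symplectic of dimension $2k$, and $W$ is orthogonal of dimension $m\geq3$ and type $\epsilon$. Maximality excludes $(m,q)=(3,3)$ and $(k,m,\epsilon)=(1,4,+)$, see \cite[Section 4.4]{CGP}. Put
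\[T_1=\PSp(U),\qquad T_2=\POmega(W),\qquad D=A\cap(T_1\times T_2).\]
The group $H/(T_1\times T_2)$ is soluble, and the odd part of its order divides $f$. By Lemma~\ref{basic}(c),
\begin{equation}\label{ppart}
|T_1|_p|T_2|_p\leq f|D|_p^2.
\end{equation}
Let $\overline A$ and $\overline B$ be the groups induced on $T_1$ by $A$ and $B$. Set $e_1=2k$, and set $e_2=m$, $m-1$ or $m-2$ according as $\epsilon$ is $-$, $\circ$ or $+$.

We make two observations. First, $g$ normalises neither of the subalgebras $\End(U)$ and $\End(W)$ of $\End(V)$, for otherwise it would normalise $T_1$ or $T_2$. Second, if $x=x_1\otimes x_2$ is a $p$-element with $x_2\neq1$, then
\begin{equation}\label{rank}
\dim[V,x]\geq2k\dim[W,x_2]\geq4k,
\end{equation}
because $V$ has an $x$-invariant filtration with $2k$ quotients isomorphic to $W$. By contrast, a transvection $x\in T_1$ has $\dim[V,x]=m$.

\begin{lemma}\label{noT1}
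If $e_1=e_2$ and $m\leq2k+1$, then $A$ has no composition factor isomorphic to $T_1$. In particular, neither $\overline A$ nor $\overline B$ contains $T_1$.
\end{lemma}
\begin{proof}
Both $T_i$ are simple. Suppose that $A$ has such a composition factor. If $m=2k$ or $k\geq3$, then $|T_2|\leq|T_1|$ and $T_2\not\cong T_1$, so $T_1$ is not a section of $T_2$. Then $T_1\leq A$ and $T_1^g=T_1$, a contradiction.

So $m=2k+1$ with $k\leq2$, and $T_1\cong T_2$. The subgroups of $H$ isomorphic to $T_1$ are $T_1$, $T_2$ and the diagonal subgroups of $T_1\times T_2$. By Goursat's lemma, $D$ contains $T_1$ or $T_2$ or is itself diagonal, so one of these subgroups is normal in $A$. In view of Lemma~\ref{basic}(b), it suffices to show that two of them which are conjugate in $L$ are conjugate in $H$.

By \eqref{rank}, only $T_1$ contains a $p$-element $x$ with $\dim[V,x]=m$. Only $T_2$ has a preimage in $\Sp(V)$ that is not perfect. For a diagonal subgroup, $V$ is the $\Sp_{2k}(q)$-module $U\otimes W^\sigma$ for some $\sigma\in\Aut(\F_q)$, where $W$ is viewed as the usual $m$-dimensional module. This is reducible if $\sigma=1$, since $W$ is a summand of $U\otimes U$. If $\sigma\neq1$, Steinberg's tensor product theorem shows that it is irreducible and determines $\sigma$, even after twisting by an automorphism of $\Sp_{2k}(q)$. Finally, diagonal subgroups with the same $\sigma$ are conjugate under $\SO(W)\leq H$, which induces all inner and diagonal automorphisms of $T_2$.
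\end{proof}

\begin{lemma}\label{not13}
$(k,m)\neq(1,3)$.
\end{lemma}
\begin{proof}
Suppose that $(k,m)=(1,3)$, and let $N$ be generated by the elements of order $p$ in $A\cap T_1$. By \eqref{rank}, $N^g$ is generated by those in $B\cap T_1$. If $N$ is a nontrivial $p$-group, then $A$ and $B$ each fix a $1$-space of $U$, contrary to Lemma~\ref{basic}(a). If $N$ is not a $p$-group, then $N$ and $N^g$ each contain transvections with different centres. Their preimages then both span $\End(U)$, so $g$ normalises this algebra, which is impossible.

Hence $N=1$. By \eqref{ppart}, the projection $Y$ of $D$ to $T_2\cong\PSL_2(q)$ satisfies $|Y|_p^2\geq q^2/f>q$, and $Y\neq T_2$ by Lemma~\ref{noT1}. By Lemma~\ref{dickson}, $A$ fixes a point of the projective line of $T_2$. So does $B$, and this contradicts Lemma~\ref{basic}(a).
\end{proof}

We now have $e:=\max\{e_1,e_2\}\geq4$. Fix a primitive prime divisor $r$ of $p^{ef}-1$. All $r$-elements of $H$ lie in $T_1\times T_2$. The Sylow $r$-subgroups of $T_i$ are cyclic, and they are nontrivial exactly when $e_i=e$. Let $x\in T_i$ have order $r$, and let $X\in\{U,W\}$ be the natural module of $T_i$. Then $[X,x]$ is irreducible and non-degenerate of dimension $e$, and $C_X(x)$ is anisotropic of dimension at most $2$. In particular, $x$ fixes no nonzero totally singular subspace of $X$.

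\begin{lemma}\label{sidechange}
If $x\in A\cap T_i$ has order $r$, then $x^g\notin T_i$.
\end{lemma}
\begin{proof}
Suppose that $x^g\in T_i$. Let $N_1$ and $N_2$ be the groups of isometries of $X$ generated by the $A$-conjugates of $x$ and by the $B$-conjugates of $x^g$. Viewed as subgroups of $\Sp(V)$, they satisfy $N_1^g=N_2$. For each of them $V$ is a sum of copies of $X$. By the Krull--Schmidt theorem, the $N_1$-module $X$ and the $N_2$-module $X$ correspond under conjugation by $g$.

Suppose that these modules are reducible. Then $X=W$ and $m>e$. Since $2e>m$, the group $N_j$ has just one nontrivial composition factor on $W$, so $W_j=C_W(N_j)$ is nonzero by self-duality. The subspaces $W_1$ and $W_2$ are anisotropic of the same dimension, and they are fixed by $A$ and $B$ respectively. If they are planes, they lie in the same $\Or(W)$-orbit. If they are $1$-spaces, then some $\Or(W)$-images of $W_2$ are perpendicular to $W_1$ and some are not. Both alternatives contradict Lemma~\ref{basic}(a).

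So the modules are irreducible. Let $F_j=\End_{N_j}(X)$, the centre of the algebra spanned by $N_j$. Conjugation by $g$ is an isomorphism of fields $F_1\to F_2$ which commutes with taking adjoints. The form on $X$ is the trace of a non-degenerate form $\beta_j$ over $F_j$, and $\beta_1$ and $\beta_2$ are of the same kind: alternating, symmetric, hermitian or skew-hermitian. Such a form is determined by its dimension and, in the symmetric case, its discriminant. In that case the discriminant is determined by that of the trace form, since the norm is bijective on square classes. Hence $\beta_1$ and $\beta_2$ are isometric, and $F_1$ and $F_2$ are conjugate under an isometry of $X$.

By Lemma~\ref{basic}(a), $H$ normalises $F_1$. As $\widehat T_i$ is perfect and absolutely irreducible on $X$, this forces $F_1=\F_q$. Thus $N_1$ and $N_2$ both span $\End(X)$, and $g$ normalises this algebra, a contradiction.
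\end{proof}

\begin{proposition}\label{c4}
$H$ is not a $\cC_4$-subgroup.
\end{proposition}
\begin{proof}
The prime $r$ divides $|A|$, so by Lemma~\ref{sidechange} it divides both $|T_1|$ and $|T_2|$. Hence $e_1=e_2=2k\geq4$ and $m\in\{2k,2k+1,2k+2\}$. Correspondingly, $|T_1|_p/|T_2|_p$ is $q^k$, $1$ or $q^{-k}$.

\step{Claim: $r$ divides $|A\cap T_1|$ or $|A\cap T_2|$, and likewise for $B$.}

Suppose not, and let $x=x_1\otimes x_2\in A$ have order $r$. Then $x_1,x_2\neq1$. By coprime action, $x_i$ normalises a Sylow $p$-subgroup $P$ of $A\cap T_i$. If $P\neq1$, then $C_X(P)\cap[X,P]$ is a nonzero totally singular $x_i$-invariant subspace of the natural module $X$ of $T_i$. There is no such subspace, so both $A\cap T_i$ have order prime to $p$.

Thus $D$ has the same $p$-part as each of its two projections. Since $f<q$, inequality \eqref{ppart} forces $m=2k+1$ and $|T_1:\overline A\cap T_1|_p<q$. Moreover $\overline A\cap T_1$ contains $x_1$, so it lies in no proper parabolic subgroup. This contradicts Lemmas~\ref{noT1} and~\ref{spfac}, and the claim is proved.

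\medskip
An element of order $r$ in $T_1$ has exactly $e$ distinct eigenvalues on $V$. One in $T_2$ has $e$ if $m=2k$, and $e+1$ otherwise. By the Cauchy--Davenport theorem, any other element of order $r$ in $H$ has at least $\min\{r,2e-1\}>e$.

Suppose that $m>2k$. By this count and Lemma~\ref{sidechange}, neither $A\cap T_1$ nor $B\cap T_1$ has an element of order $r$. So the Sylow $r$-subgroups of $A$ and $B$ are cyclic. By the claim, all elements of order $r$ in $A$ and in $B$ lie in $T_2$, contrary to Lemma~\ref{sidechange}.

Hence $m=2k$. After interchanging $A$ and $B$ if necessary, there is $x\in A\cap T_1$ of order $r$ with $x^g\in T_2$. Let $N\leq\Sp(U)$ be generated by the $A$-conjugates of $x$. Then $N^g\leq\Or(W)$, so $N$ preserves a non-degenerate symmetric form on $U$ as well as the alternating form. The adjoint map is therefore nontrivial on the field $F=\End_N(U)$, which is normalised by $A$. Since $F\subseteq\F_q[x]\cong\F_{q^{2k}}$, it follows that $a=\dim_FU=[\F_q[x]:F]$ is odd.

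If $a=1$, then $|\overline A\cap T_1|$ divides $2k(q^k+1)$, so $|D|_p\leq k|T_2|_p$. Now \eqref{ppart} gives $q^k\leq fk^2$, which is false. So $a\geq3$, and hence $k\geq3$. As $x\in\overline A$, Lemmas~\ref{noT1} and~\ref{spfac} show that $A$ is transitive on the $1$-spaces of $U$. However, the form on $U$ is the trace of a skew-hermitian form over $F$. This has both isotropic and non-isotropic nonzero vectors, and $A$ preserves the distinction. This contradiction completes the proof.
\end{proof}

\subsection{$\cC_6$- and $\cC_8$-subgroups}
These classes are also excluded in \cite{CGP}. We include short proofs.

\begin{proposition}\label{c6}
$H$ is neither a $\cC_6$-subgroup nor a $\cC_8$-subgroup.
\end{proposition}
\begin{proof}
For $\cC_8$, all orbitals are self-paired by \cite[Theorem 1]{Inglis}. For $\cC_6$, there is a normal subgroup $E\cong\C_2^{2m}$ of $H$, with $m\geq2$, such that $T=\Omega_{2m}^-(2)\leq H/E\leq\Or_{2m}^-(2)$. The images of $A$ and $B$ in $H/E$ have the same insoluble composition factors, and both have order divisible by $15$. By Lemma~\ref{same} and Remark~\ref{fifteen}, both contain $T$.

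As $T$ is irreducible on $E$, either $E\leq A$ or $A\cap E=1$. In the first case $E^g$ is a normal $2$-subgroup of $B$, so $E^g=E$, a contradiction. In the second case $|A:A\cap B|=|H:A|$ is a power of $2$ and at least $16$, so $A^{(\infty)}\cong T$ has a proper subgroup of $2$-power index. By \cite{Gur}, a nonabelian simple group with a subgroup of index $2^a>1$ is $\A_{2^a}$, or $\PSL_d(t)$ with $(t^d-1)/(t-1)=2^a$. The group $T$ is neither.
\end{proof}

\subsection{$\cC_9$-subgroups}
Here $H$ is almost simple with socle $T$. The group $\widehat T$ is absolutely irreducible on $V$ and cannot be written over a proper subfield. If $p=2$, then $V$ is not a quadratic module for $T$. By Lemma~\ref{quasi}, Lemma~\ref{same} applies to $H=AB$. Two isomorphic core-free factors of an almost simple group are insoluble by \cite[Proposition 3.3]{GLX19}. So case (ii) of Lemma~\ref{same} holds, and $T$ is $\A_6$, $\M_{12}$, $\Sp_4(t)$ with $t\geq4$ even, or $\POmega_8^+(t)$. Since $N_L(T)\leq H$, Lemma~\ref{basic}(b) shows that
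\begin{equation}\label{nofuse}
\text{no element of $N_L(T)$ conjugates $A^{(\infty)}$ to $B^{(\infty)}$.}
\end{equation}

An automorphism of $\widehat T$ which fixes the isomorphism class of $V$ is induced by a similarity of $V$, because the invariant form is unique up to scalars. If the multiplier of this similarity is a square in $\F_q$, then its projective image lies in $L$.

\begin{lemma}\label{c9reduce}
If $H$ is a $\cC_9$-subgroup, then $p$ is odd and $T=\A_6$.
\end{lemma}
\begin{proof}
Suppose that $p=2$. If $T=\Sp_4(t)'$ with $t\geq2$ even, then Lemma~\ref{char2}(a) and the subfield condition give $T=L$, which is absurd. In the other cases Lemmas~\ref{char2} and~\ref{same} provide an automorphism of $T$ which fixes $V$ and maps $A^{(\infty)}$ to $B^{(\infty)}$. Every element of $\F_q$ is a square, so this contradicts \eqref{nofuse}.

Thus $p$ is odd, and by Lemma~\ref{oddchar} it remains to exclude $T=\M_{12}$. The only irreducible character of $2.\M_{12}$ with indicator $-1$ is a faithful rational character $\chi$ of degree $32$. By the Thompson--Willems theorem, $V$ is a constituent of its reduction. For $p=3$ the constituents have degrees $6$ and $10$, and none is self-dual. For $p\geq5$ the reduction is irreducible. Hence $L=\PSp_{32}(p)$ with $p\geq5$. The outer automorphism of $\M_{12}$ fuses the two classes of subgroups $\M_{11}$, so $H=T$ and $G=L$.

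Now $2.\M_{12}<2.\A_{12}$, and the basic spin character of $2.\A_{12}$ is rational of degree $32$ with indicator $-1$. Its restriction to $2.\M_{12}$ is $\chi$. Indeed, the only other possibility is a sum of characters of degrees $10$, $10$ and $12$, and the last of these has indicator $+1$ and would occur just once. Reducing modulo $p$, we see that $T$ lies in a subgroup $\A_{12}$ of $L$. This contradicts the maximality of $H$.
\end{proof}

The last case cannot be settled by a containment, since $\A_6$ is maximal in $\PSp_8(p)$ for infinitely many $p$, see \cite[Table 8.49]{BHR}. The obstruction comes instead from multipliers.

\begin{proposition}\label{c9}
$H$ is not a $\cC_9$-subgroup.
\end{proposition}
\begin{proof}
Suppose otherwise, so that $p$ is odd and $T=\A_6$. All ordinary irreducible characters of $\A_6$ have indicator $+1$, so $\widehat T=\SL_2(9)$. Let $K\cong\SL_2(5)$ be the preimage of $A^{(\infty)}$. The faithful irreducible modules of $\SL_2(9)$ of dimension at least $4$ in odd characteristic are as follows \cite{Atlas,ModAtlas}.
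\[
\begin{array}{cccll}
\hline
\text{Row}&p&\dim V&\text{Restriction to }K&\text{Field}\\
\hline
1&p\geq5&4&4\text{ or }2\oplus2'&\\
2&p\geq7&8&2\oplus6&\\
3&p\geq7&10&4\oplus6&\sqrt2\in\F_q\\
4&5&10&\text{uniserial with factors }4,2,4&q=25\\
5&3&6&6&q=9\\
\hline
\end{array}
\]
In row 4 the module is projective, and its restriction is the projective cover of the irreducible $K$-module of dimension $4$. In rows 3 and 5 the $6$-dimensional $K$-module is the reduction of the ordinary irreducible character of degree $6$.

The elements of order $3$ in $A^{(\infty)}$ and in $B^{(\infty)}$ belong to different classes of $T$. In row 1 the Brauer character of $V$ takes the values $1$ and $-2$ on these classes, so they are not fused by $g$. This excludes row 1.

In the other rows $V$ is invariant under the diagonal automorphisms of $\SL_2(9)$, and the outer ones interchange the two classes of subgroups $\A_5$. So some similarity $d$ of $V$ normalises $T$ and maps $A^{(\infty)}$ to $B^{(\infty)}$. By \eqref{nofuse}, its multiplier is not a square. Thus $y=gd^{-1}$ normalises $K$ and has non-square multiplier.

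We exhibit a $y$-invariant non-degenerate section $V_0$ of $V$, absolutely irreducible for $K$, such that an isometry of $V_0$ induces the same automorphism of $K$ as $y$.
\begin{itemize}
\item In row 2, let $V_0$ be the summand of dimension $2$. The outer automorphism of $K$ moves this module, so $y$ induces an inner automorphism.
\item In row 4, let $V_0$ be the radical of the $K$-module $V$ modulo its socle. This is the natural module for $\SL_2(5)$, and the normaliser $K.2$ of $\SL_2(5)$ in $\SL_2(25)$ induces all automorphisms of $K$.
\item In rows 3 and 5, let $V_0$ be the summand of dimension $6$. The character of degree $6$ extends to a character of the same group $K.2$, with values in $\mathbb Z[\sqrt2]$. (Induce a linear character of order $8$ from the subgroup $\C_5:\C_8$.) As this character is real and $\sqrt2\in\F_q$, the action of $K$ on $V_0$ extends to an action of $K.2$ by isometries.
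\end{itemize}
By Schur's lemma, $y$ acts on $V_0$ as a scalar multiple of an isometry. Its multiplier is therefore a square, a contradiction.
\end{proof}

\subsection{The novelty subgroups $\cA_1$, $\cA_2$ and $\cA_3$}
Here $L=\Sp_4(2^f)$ and $G\nleq\mathrm{P\Gamma Sp}(V)$. The group $H\cap L$ is respectively a Borel subgroup, $\C_{q\pm1}^2:\mathrm D_8$ or $\C_{q^2+1}:4$.

\begin{proposition}\label{novelty}
$H$ does not lie in $\cA_1$, $\cA_2$ or $\cA_3$.
\end{proposition}
\begin{proof}
For $\cA_1$, the $L$-orbitals correspond to the elements of the Weyl group $\mathrm D_8$, and pairing corresponds to inversion. The two elements of order $4$ are interchanged by $G$. So all $G$-orbitals are self-paired, as was shown geometrically in \cite[Section 4.10]{CGP}.

In the other cases $f\geq4$ by \eqref{qbig}. Let $r$ be a primitive prime divisor of $2^f-1$, $2^{2f}-1$ or $2^{4f}-1$, according as the torus is $\C_{q-1}^2$, $\C_{q+1}^2$ or $\C_{q^2+1}$. In the first case with $f=6$, take $r=7$ instead. Then $r$ does not divide $2f$, and the Sylow $r$-subgroup $R$ of the torus is an abelian Sylow subgroup of $G$ with $N_G(R)=H$. The subgroups $N=A\cap R$ and $N^g=B\cap R$ are nontrivial. By Burnside's fusion theorem they are conjugate in $N_G(R)$, contrary to Lemma~\ref{basic}(b).
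\end{proof}

\section{Proof of Theorem~\ref{main}}

Suppose that $s\geq2$. Then Hypothesis~\ref{hyp} holds. By \cite{Asch}, the maximal subgroup $H$ lies in one of $\cC_1,\dots,\cC_9$ or $\cA_1,\cA_2,\cA_3$. These classes are excluded by Propositions~\ref{c1}, \ref{c2}, \ref{c3}, \ref{c4}, \ref{c6}, \ref{c9} and~\ref{novelty}. Hence $s\leq1$. \qed

\begin{remark}\label{sharp}
Any orbital of a primitive group which is not self-paired gives a digraph with $s=1$. The following example is a variant of one in \cite[Section 4.1]{CGP}. Let $n\geq5$, so that $L$ is primitive on non-degenerate $4$-spaces, and let $e_1,f_1,\dots,e_n,f_n$ be a symplectic basis. Put
\[X=\langle e_1,f_1,e_2+e_3,f_2+e_4\rangle,\qquad Y=\langle e_3,f_3,e_4,f_4\rangle.\]
Then $X\cap Y^\perp=\langle e_1,f_1\rangle$ is non-degenerate, whereas $Y\cap X^\perp=\langle e_3,e_4\rangle$ is totally isotropic. So no element of $L$ interchanges $X$ and $Y$, and $s=1$ is attained for every $q$.

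For arbitrary $n\geq2$, take $L=\PSp_{2n}(3^b)$ with $b$ an odd prime, and its maximal subgroup $H=\PSp_{2n}(3)$. Let $k(L)$ be the number of conjugacy classes of $L$. A self-paired double coset of $H$ contains an element whose square lies in $H$, and by the Frobenius--Schur formula each element of $L$ has at most $\sqrt{k(L)|L|}$ square roots. If all orbitals were self-paired, then $|L|\leq|H|^3\sqrt{k(L)|L|}$. This fails for large $b$, since $k(L)/|L|\to0$. So the bound is attained in every dimension.
\end{remark}

\end{document}
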